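# How the fastest decay of a random walk depends on the moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendikov and Saloff-Coste bounded from below the function $\Phi_{G,\rho}$, the fastest decay of return probabilities allowed on a group $G$ by a $\rho$-moment condition. For finitely generated groups we prove two-sided estimates. The first moment determines $\log\Phi_{G,\rho}$, up to constant factors, for every concave $\rho$. Above the first moment this rigidity disappears. For groups on which simple random walk returns with probability $\exp(-n^{\gamma+o(1)})$, $2/3\le\gamma<1$, we find all the ways in which the decay exponent can depend on the order of the moment. We also obtain the exact behavior of $\Phi_{G,\rho}$ on groups of polynomial growth, polycyclic groups and lamplighter groups.

## 1. Introduction

In what follows, $G$ is an infinite finitely generated group with identity $e$, word length $|\cdot|$ and volume growth function $V$. The $n$th convolution power of a measure $\phi$ is $\phi^{(n)}$. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $f\simeq g$ if $c_1f(c_2n)\le g(n)\le c_3f(c_4n)$. Arguments are rounded up when integers are required. The positive constants $c,C$ may change from line to line.

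### 1.1. Fastest decay under a moment condition

A *gauge* is a continuous, nondecreasing, unbounded function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(1)>0$. The main examples are $\rho_\alpha(r)=(1+r)^\alpha$, $0<\alpha\le2$. Following [3], set
$$\Phi_{G,\rho}(n)=\inf\Big\{\phi^{(2n)}(e):\ \phi\text{ a symmetric probability},\ \sum_g\rho(|g|)\phi(g)\le2\rho(2)\Big\}.$$
Replacing the moment by the weak moment $\sup_s s\,\phi(\rho(|\cdot|)>s)$ defines $\widetilde\Phi_{G,\rho}\le\Phi_{G,\rho}$. The return probability $\Phi_G$ of simple random walk satisfies $\Phi_G\simeq\Phi_{G,\rho_2}$; see [8] and [11, Section 1.1].

We encode the exponential-power invariant of [3] by a number $\delta_G(\alpha)\in[0,\infty]$:
$$\text{exp-pow}(G,\rho_\alpha)=\liminf_{n\to\infty}\frac{\log\log(1/\Phi_{G,\rho_\alpha}(n))}{\log n}=\frac{\delta_G(\alpha)}{\delta_G(\alpha)+\alpha}.$$
For instance, $\delta_G\equiv d$ when $G=(\mathbb Z/2\mathbb Z)\wr\mathbb Z^d$.

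### 1.2. Earlier work

Fix a real $d>0$ and consider the property
$$\exists\,C\ \ \forall\,n\qquad \Phi_{G,\rho_\alpha}(n)\ge\exp\big(-Cn^{d/(d+\alpha)}\big).\tag{$L_\alpha$}$$
The general lower bound of Bendikov and Saloff-Coste [3, Theorem 1.5] states that $(L_2)$ implies $(L_\alpha)$ for $\alpha<2$. Their Corollary 4.4 gives $\delta_G(\alpha)\ge\delta_G(2)/2$ for $\alpha<1$. Their Theorems 1.4, 1.6 and 1.7 compute the decay exponents for three families of groups, on each of which $\delta_G$ is constant. Saloff-Coste and Zheng [10, 11] extended the lower bounds to slowly varying and nearly quadratic gauges, and found $\widetilde\Phi_{G,\rho}$ in many cases.

These papers leave two problems open.

- The first is the exact behavior of $\Phi_{G,\rho_\alpha}$, even for $G=\mathbb Z$. See [3, Section 1.2], [10, Remark 1.8] and [11, Remark 1.4].
- The second is to decide which of the invariants determine which others. See [3, Section 1.2] and [11, Problem 1.5].

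### 1.3. Main results

The first theorem needs no regularity or amenability assumption.

**Theorem 1.1.** *For every $G$ and every concave gauge $\rho$,*
$$-\log\Phi_{G,\rho}(n)\asymp\inf_{r\ge1}\Big\{\frac n{\rho(r)}-\log\Phi_{G,\rho_1}\Big(\frac{nr}{\rho(r)}\Big)\Big\}.$$
*Moreover, $\log\widetilde\Phi_{G,\rho_\alpha}\asymp\log\Phi_{G,\rho_\alpha}$ for $0<\alpha<1$.*

Call a function $\delta$ on $(0,2]$ *admissible* if it is nondecreasing, it is constant on $(0,1]$, and $\delta(\alpha)/\alpha$ is nonincreasing.

**Theorem 1.2.** *Let $0<\alpha<\beta\le2$. Then $(L_\beta)$ implies $(L_\alpha)$, and the two are equivalent if $\beta\le1$. For every $G$, the function $\delta_G$ is admissible.*

Our main construction goes in the opposite direction.

**Theorem 1.3.** *Let $\delta:(0,2]\to[2,\infty)$ be admissible, and assume that*
$$\delta(\alpha)\ge\min\{2\alpha,\delta(2)\}\qquad\text{for all }\alpha.\tag{1.1}$$
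*There is a three-generated amenable group $G$ such that, for every $\alpha\in(0,2]$,*
$$-\log\Phi_{G,\rho_\alpha}(n)=n^{\delta(\alpha)/(\delta(\alpha)+\alpha)}(\log n)^{O(1)}.$$

If $\delta$ is admissible and $\delta(2)\ge4$, then both $\delta\ge2$ and (1.1) hold automatically. In this range the two theorems give a complete answer.

**Corollary 1.4.** *Fix $\gamma\in[2/3,1)$. As $G$ ranges over the groups with $\Phi_G(n)=\exp(-n^{\gamma+o(1)})$, the functions $\delta_G$ are exactly the admissible functions with $\delta(2)=2\gamma/(1-\gamma)$. In particular, the set of values of $\text{exp-pow}(G,\rho_\alpha)$ is the interval*
$$\Big[\frac{\gamma}{\gamma+\min\{\alpha,1\}(1-\gamma)},\ \frac{\gamma}{\gamma+(\alpha/2)(1-\gamma)}\Big].$$

For the last assertion, note that the admissible functions with given $\delta(2)$ form a convex set. Its least element is $\delta(2)\max\{1,\alpha\}/2$ and its greatest element is the constant $\delta(2)$. The right endpoint of the interval is the exponent in [3, Theorem 1.5].

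For example, there is a group on which both $\Phi_G$ and $\Phi_{G,\rho_1}$ have exponent $2/3$. On $(\mathbb Z/2\mathbb Z)\wr\mathbb Z^4$ these exponents are $2/3$ and $4/5$.

Comparing $\delta(\alpha)=4\max\{1,\alpha\}$ with constant functions settles the second problem for the exponents of power moments. For $\alpha\ne\beta$, the exponent at $\beta$ determines the exponent at $\alpha$ on all groups if and only if $\alpha,\beta\le1$.

For $\gamma<2/3$ we do not obtain a full classification. Theorem 1.2 still applies, and Theorem 1.3 gives nonconstant $\delta_G$ for every $\gamma>1/2$.

The last theorem solves the first problem for the three families of [3].

**Theorem 1.5.** *Let $\rho$ be a gauge such that $\rho(r)/r^2$ is nonincreasing on $[1,\infty)$.*

1. *If $V(r)\asymp r^D$, then $\Phi_{G,\rho}(n)\simeq R(n)^{-D}$, where $\int_1^{R(n)}\rho(s)\,ds/s=n$.*
2. *Suppose that $G=(\mathbb Z/2\mathbb Z)\wr\mathbb Z^d$, or that $G$ has exponential growth, $\Phi_G(n)\ge\exp(-Cn^{1/3})$ and $d=1$. Then $\Phi_{G,\rho}(n)\simeq\exp(-R(n)^d)$, where $R(n)^d\rho(R(n))=n$.*

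*In particular, $\Phi_{G,\rho_\alpha}(n)\simeq n^{-D/\alpha}$ in case 1, and $\Phi_{G,\rho_\alpha}(n)\simeq\exp(-n^{d/(d+\alpha)})$ in case 2.*

### 1.4. Methodology

The definition of $\Phi_{G,\rho}(n)$ allows the measure to depend on $n$, and we use this throughout.

Section 2 rests on two inequalities. One comes from removing long jumps, as is done for spectral profiles in [11]. The other is a form of subordination. In [3, Section 4.1] subordination is applied to simple random walk. Here it is applied to an arbitrary measure with a first moment, at a single time scale. Section 3 proves Theorem 1.5.

The groups of Section 4 are diagonal products, a method used by Brieussel and Zheng [4] to prescribe return probabilities. Each factor has a cycle of lamps wound around a two-dimensional torus. Together the lamps generate a very large group. Leaving out a few small squares cuts the cycle and makes this group much smaller. A word of length $k$ meets the squares with probability at most linear in $k$, whereas confinement to a box has a cost quadratic in $k$. The order of the moment decides which restriction is cheaper.

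The lamp groups and their spectral gap are treated in the Appendix.

## 2. Comparison of moment conditions

### 2.1. Continuous time

For a finite symmetric measure $\nu$ on $G$, put $\Delta_\nu f(x)=\sum_g(f(x)-f(xg))\nu(g)$ and
$$p(\nu)=\langle e^{-\Delta_\nu}\mathbf 1_e,\mathbf 1_e\rangle=e^{-\nu(G)}\sum_{k\ge0}\frac{\nu^{(k)}(e)}{k!}.$$
This is the return probability at time $1$ of the walk with jump rates $\nu$. It does not depend on $\nu(e)$. The series shows that
$$p(\nu+\nu')\ge e^{-\nu'(G)}p(\nu).\tag{2.1}$$
Define
$$E_\rho(t)=\sup\Big\{-\log p(\nu):\ \sum_{g\ne e}\rho(|g|)\nu(g)\le t\Big\}.$$
We write $E_\alpha$ for the gauge $r^\alpha$.

By (2.1), $0<E_\rho(t)\le t/\rho(1)$. Jensen's inequality for the spectral measure gives $p(a\nu)\ge p(\nu)^a$ when $a\ge1$. Hence
$$E_\rho(t)\le E_\rho(at)\le aE_\rho(t),\qquad a\ge1.\tag{2.2}$$
In particular, $E_\rho$ is continuous and $E_{\rho_\alpha}\asymp E_\alpha$.

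Every matrix entry of $e^{-\Delta_\nu}$ lies in $[0,p(\nu)]$. Thus $\langle e^{-\Delta_\nu}f,f\rangle\le p(\nu)\,|\operatorname{supp}f|\,\|f\|_2^2$ for finitely supported $f\neq0$. Jensen's inequality then yields the standard test function bound
$$-\log p(\nu)\le\log|\operatorname{supp}f|+\sum_g\nu(g)\frac{\|f(\cdot\,g)-f\|_2^2}{2\|f\|_2^2}.\tag{2.3}$$

**Lemma 2.1.** *We have $\frac12e^{-E_\rho(Cn)}\le\Phi_{G,\rho}(n)\le e^{-E_\rho(cn)}$. Hence $-\log\Phi_{G,\rho}(n)\asymp E_\rho(n)$.*

*Proof.* Let $\phi$ have moment, or merely weak moment, at most $2\rho(2)$. It gives mass at least $1/2$ to the finite set $\{g:\rho(|g|)\le4\rho(2)\}$. So $\phi^{(2n)}(e)\ge\phi^{(2)}(e)^n\ge c_0^n$, with $c_0>0$ independent of $\phi$.

For large $C$, a Poisson variable of mean $Cn$ is less than $2n$ with probability at most $c_0^n$. Since $\phi^{(k)}(e)\le\phi^{(2n)}(e)$ for $k\ge2n$,
$$p(Cn\phi)\le2\phi^{(2n)}(e).\tag{2.4}$$
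This proves the lower bound.

Now let $\nu(e)=0$ and $\sum\rho(|g|)\nu(g)\le n\rho(1)$, so that $\nu(G)\le n$. Complete $\nu/(2n)$ to a probability $\phi$ by adding mass at $e$. Its moment is at most $2\rho(2)$. Convolution by $\phi$ is the nonnegative operator $I-\Delta_\nu/(2n)$, so $\phi^{(2n)}(e)\le p(\nu)$. ∎

### 2.2. Truncation and its converse

**Proposition 2.2.** *Let $r\ge1$ and $s>0$.*

1. *If $\rho,\sigma$ are gauges and $\rho/\sigma$ is nonincreasing on $[1,\infty)$, then $E_\rho(s\rho(r))\le E_\sigma(s\sigma(r))+s$.*
2. *If $\rho$ is a concave gauge, then $\min\{E_1(sr),s\}\le2E_\rho(s\rho(r))+\log2$.*

*Proof.* (1) Let $\nu$ have $\rho$-moment at most $s\rho(r)$. Its restriction to $\{|g|>r\}$ has mass at most $s$. Its restriction to $\{1\le|g|\le r\}$ has $\sigma$-moment at most $s\sigma(r)$. Apply (2.1).

(2) Let $\sum|g|\nu(g)\le sr$, and let $\mu$ be the law at time $1/s$ of the walk with rates $\nu$. By subadditivity of length, $\mu$ has first moment at most $r$. By concavity, its $\rho$-moment is at most $\rho(r)$. Also
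$$\Delta_{2s\mu}=2s\big(I-e^{-\Delta_\nu/s}\big),\qquad 2s(1-e^{-\lambda/s})\ge\min\{\lambda,s\}\quad(\lambda\ge0).$$
The spectral theorem gives $p(2s\mu)\le p(\nu)+e^{-s}$. Therefore $E_\rho(2s\rho(r))\ge\min\{E_1(sr),s\}-\log2$, and (2.2) finishes the proof. ∎

*Proof of Theorem 1.1.* Put
$$I_\rho(t)=\inf_{r\ge1}\{E_1(tr/\rho(r))+t/\rho(r)\}.$$
Since $\rho(r)/r$ is nonincreasing, part 1 of the proposition gives $E_\rho(t)\le I_\rho(t)$.

At $r=1$, the first term in braces is at most the second. As $r$ grows, the first is positive and nondecreasing, while the second tends to $0$. So for some $r$ they have a common value $s$. Then $I_\rho(t)\le2s$, and part 2 gives $s\le2E_\rho(t)+\log2$. Thus
$$\tfrac14I_\rho(t)-1\le E_\rho(t)\le I_\rho(t).\tag{2.5}$$
Lemma 2.1 now gives the first assertion.

Let $\alpha<1$ and let $\phi$ belong to the class defining $\widetilde\Phi_{G,\rho_\alpha}$. Then $\phi(|g|>r)\le Cr^{-\alpha}$, and so $\sum_{|g|\le r}|g|\phi(g)\le Cr^{1-\alpha}$. By (2.1),
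$$-\log p(t\phi)\le E_1(Ctr^{1-\alpha})+Ctr^{-\alpha}.$$
Minimizing over $r$ and using (2.2), (2.4) and (2.5), we get $-\log\widetilde\Phi_{G,\rho_\alpha}(n)\le CE_\alpha(n)$. The reverse bound follows from $\widetilde\Phi\le\Phi$. ∎

For powers, Proposition 2.2 reads
$$E_\alpha(sr^\alpha)\le E_\beta(sr^\beta)+s\qquad(\alpha\le\beta),\tag{2.6}$$
$$\min\{E_1(sr),s\}\le2E_\alpha(sr^\alpha)+\log2\qquad(\alpha\le1).\tag{2.7}$$

*Proof of Theorem 1.2.* Property $(L_\alpha)$ means that $E_\alpha(r^{d+\alpha})\le Cr^d$ for $r\ge1$. Taking $s=r^d$ in (2.6) shows that $(L_\beta)$ implies $(L_\alpha)$.

Assume $(L_\alpha)$ with $\alpha<1$, and take $s=Ar^d$ in (2.7). The right side is at most $CA^{d/(d+\alpha)}r^d+\log2$, which is less than $s$ for a large constant $A$. Hence $E_1(Ar^{d+1})\le Ar^d$. So $(L_1)$ holds, and with it $(L_\beta)$ for all $\beta\le1$.

Next, $\liminf_{r\to\infty}r^{-d}E_\alpha(r^{d+\alpha})$ equals $0$ for $d>\delta_G(\alpha)$, and equals $\infty$ for $0<d<\delta_G(\alpha)$. With $s=r^d$, (2.6) shows that $\delta_G$ is nondecreasing, and (2.7) shows that $\delta_G(1)\le\delta_G(\alpha)$ for $\alpha\le1$. Finally, $E_\beta\le E_\alpha$ for $\alpha\le\beta$, so $\delta_G(\alpha)/\alpha$ is nonincreasing. ∎

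## 3. Applications: the exact behavior of $\Phi_{G,\rho}$

Let $\mathbf u_r$ be the uniform probability on the ball of radius $r$.

*Proof of Theorem 1.5(1).* Put $\Sigma_K=\sum_{k=0}^K\rho(2^k)$. Since
$$\int_1^{2^K}\rho(s)\frac{ds}s\le\Sigma_K\le2\int_1^{2^{K+1}}\rho(s)\frac{ds}s,$$
Lemma 2.1 reduces the claim to
$$E_\rho(C\Sigma_K)\ge KD\log2-C,\qquad E_\rho(c\Sigma_K)\le KD\log2+C.\tag{3.1}$$

For the first bound we argue as in [3, Proposition 4.8]. Take $\nu=A\sum_{k=0}^K\mathbf u_{2^k}$ with $e^A=2^{D+1}$. Its moment is at most $A\Sigma_K$. Conditioning on the largest $k$ for which a jump of type $\mathbf u_{2^k}$ occurs gives
$$p(\nu)\le e^{-A(K+1)}+\sum_{k=0}^K\frac{e^{-A(K-k)}}{V(2^k)}\le C2^{-KD}.$$

For the second bound, apply (2.3) to $f(x)=(1-2^{-k}|x|)_+$. For every $\nu$,
$$-\log p(\nu)\le kD\log2+C_0+C_0q_k,\qquad q_k=\sum_g\min\{1,4^{-k}|g|^2\}\nu(g).$$
Set $\varepsilon=D\log2/C_0$. If $q_k\le\varepsilon(K-k+1)$ for some $0\le k\le K$, then $-\log p(\nu)\le KD\log2+C$. It remains to show that otherwise $\nu$ has moment at least $c\Sigma_K$.

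Given an integer $v\ge1$, let $k\le K$ be maximal with $4^k\le v$. Then
$$\sum_g\min\{|g|^2,v\}\nu(g)\ge4^kq_k\ge\varepsilon4^k(K-k+1)\ge\frac\varepsilon4\sum_{i=0}^K\min\{4^i,v\}.$$
The function $\theta(u)=\inf_{r\ge1}\rho(r)(1+u/r^2)$ is nonnegative, nondecreasing and concave. On the positive integers it is therefore a nonnegative combination of the functions $\min\{u,v\}$, $v\in\{1,2,\dots,\infty\}$. Our hypothesis on $\rho$ gives $\rho(s)\le\theta(s^2)\le2\rho(s)$ for $s\ge1$. Consequently,
$$2\sum_{g\ne e}\rho(|g|)\nu(g)\ge\sum_{g\ne e}\theta(|g|^2)\nu(g)\ge\frac\varepsilon4\Sigma_K .$$
This proves (3.1). ∎

*Proof of Theorem 1.5(2).* In both cases $E_2(r^{d+2})\le Cr^d$; for lamplighter groups this is the estimate $\Phi_G(n)\simeq\exp(-n^{d/(d+2)})$ of [9]. Proposition 2.2(1) gives $E_\rho(r^d\rho(r))\le Cr^d$.

For the converse, let $r$ be a large integer. If $G$ has exponential growth, the measure $r\mathbf u_r$ has moment at most $r\rho(r)$, and
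$$p(r\mathbf u_r)\le e^{-r}+1/V(r)\le e^{-cr}.$$

On the lamplighter group, consider the following jump. Randomize the current lamp, move by a uniform element of $[-r,r]^d\cap\mathbb Z^d$, and randomize the new lamp. Let $\nu$ perform this jump at rate $r^d$. Its moment is at most $Cr^d\rho(r)$.

With probability at least $1-e^{-cr^d}$, there are at least $k=\lceil r^d/2\rceil$ jumps. Each of the first $k$ reaches a new site with conditional probability at least $1/2$. Given the path, the visited lamps are independent and uniform. Hence $p(\nu)\le e^{-cr^d}+(3/4)^k$.

In both cases, $E_\rho(n)\asymp R(n)^d$. Since $R(an)\ge a^{1/(d+2)}R(n)$ for $a\ge1$ and large $n$, the constants can be absorbed by rescaling $n$. ∎

## 4. Groups with prescribed exponents

Fix $\delta$ as in Theorem 1.3 and put $\beta_0=\min\{2,\delta(2)/2\}\in[1,2]$. By (1.1),
$$\delta(\alpha)\ge2\alpha\ \text{ on }[1,\beta_0],\qquad\delta\ \text{ is constant on }[\beta_0,2].\tag{4.1}$$

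### 4.1. The construction

The next lemma is proved in the Appendix.

**Lemma 4.1.** *Let $N\ge8$ be even and let $L\ge N^2$. There is a finite group $U$, generated by elements $u_i$ ($i\in\mathbb Z/N\mathbb Z$) of order $17$, with the following properties.*

- **(U1)** *The map $u_i\mapsto u_{i+1}$ extends to an automorphism, and $u_i$ commutes with $u_k$ unless $k=i\pm1$.*
- **(U2)** $L\le\log|U|\le6L$.
- **(U3)** *If $Y\subset\mathbb Z/N\mathbb Z$ contains no $J$ consecutive residues, then $\log|\langle u_i:i\in Y\rangle|\le3N(J-1)$.*
- **(U4)** *Let $U$ act by right translation on the space $\ell^2_0(U)$ of functions with sum zero. Let $P_0$ and $P_1$ be the orthogonal projections onto the vectors fixed by all $u_i$ with $i$ even and with $i$ odd, respectively. Then*
$$\|\xi\|^2\le800\big(\|\xi-P_0\xi\|^2+\|\xi-P_1\xi\|^2\big),\qquad\xi\in\ell_0^2(U).$$

Let $\mathcal J$ be the set of pairs $j=(r,m)$ of powers of $2$ with $r\ge8$ and $1\le m\le r^{\beta_0-1}$. To such a pair attach
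$$N=rm=r^\beta,\qquad L=r^{\delta(\beta)}=N^{\delta(\beta)/\beta}.$$
Here $\beta\in[1,\beta_0]$, so $L\ge N^2$. Let $U_j$ be the group given by Lemma 4.1.

Write $\|z\|$ for the sup norm on $\mathbb Z^2$, and $|i|_N$ for the distance from $i$ to $0$ in $\mathbb Z/N\mathbb Z$. Boxes are understood as subsets of $\mathbb Z^2$.

**Lemma 4.2.** *For each $j\in\mathcal J$ there is a homomorphism $\chi=\chi_j:\mathbb Z^2\to\mathbb Z/N\mathbb Z$ such that:*

- **(a)** *$\chi$ is a bijection on every translate of $[0,r)\times[0,m)$;*
- **(b)** *$\chi(z)=\pm1$ implies $\|z\|>r/8$;*
- **(c)** *$0<\|z\|<m$ implies $|\chi(z)|_N>N/(100\|z\|^2\log N)$.*

*Proof.* Take $\chi(x,y)=b(mx+y)$ with $b$ a uniformly random odd residue, as in multiplicative hashing [5]. Property (a) always holds.

With probability $1/2$ we have $|b^{-1}|_N>N/4$. In that case $\chi(x,y)=\pm1$ forces $2m\|(x,y)\|\ge|mx+y|>N/4$, which gives (b).

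If $0<\|(x,y)\|<m$, then $v=mx+y$ satisfies $0<|v|<N$. Let $2^k$ be the largest power of $2$ dividing $v$. Then $bv$ is uniform on the $N/2^{k+1}$ odd multiples of $2^k$, so $\mathbf P(|bv|_N\le t)\le4t/N$. There are $8s$ points of norm $s$. Hence (c) fails with probability at most
$$\sum_{1\le s<m}\frac{32}{100\,s\log N}\le0.32<\frac12 .$$
So some $b$ has all three properties. ∎

Let $z\in\mathbb Z^2$ act on $U_j$ by $u_i\mapsto u_{i+\chi_j(z)}$. Define
$$a_z=(u_{\chi_j(z)})_{j\in\mathcal J}\in\prod_jU_j,\qquad G=\langle a_z:z\in\mathbb Z^2\rangle\rtimes\mathbb Z^2 .$$
This group is generated by $a_0$ and the standard basis $e_1,e_2$ of $\mathbb Z^2$. Right multiplication by $a_0$ sends $(u,z)$ to $(ua_z,z)$. Right multiplication by $w\in\mathbb Z^2$ sends it to $(u,z+w)$.

By (b), any finite set of the $a_z$ has commuting images in all but finitely many $U_j$. So $\langle a_z:z\in\mathbb Z^2\rangle$ is locally finite, and $G$ is amenable.

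### 4.2. Upper bounds on $\Phi_{G,\rho_\alpha}$

**Proposition 4.3.** *Let $\alpha\in[1,\beta_0]$ and $d=\delta(\alpha)$. If $r$ is a large power of $2$, then $E_\alpha(Cr^{d+\alpha}\log^2r)\ge cr^d$.*

*Proof.* Let $m$ be the largest power of $2$ not exceeding $r^{\alpha-1}$, and put $j=(r,m)$. Then $r^\alpha/2<N\le r^\alpha$ and $\beta\le\alpha$. By admissibility, $L\ge N^{d/\alpha}\ge cr^d$.

*Step 1: the measure.* Let $K=\log_2N$. List the vectors $2^ie_1$ ($1\le2^i<r$) and $2^ie_2$ ($1\le2^i<m$) in order of nondecreasing length as $w_0,\dots,w_{K-1}$. If $\|w_k\|=s$, counting the shorter vectors gives $2^k\ge s\min\{s,m\}\ge s^\alpha/2$. Let $\omega$ be the uniform probability on $\langle a_0\rangle$, and set
$$\nu=\omega+\sum_{k<K}2^{-k}(\mathbf 1_{w_k}+\mathbf 1_{-w_k}).$$
Then $\sum|g|^\alpha\nu(g)\le CK$.

Project the walk to the finite quotient $F=U_j\rtimes\mathbb Z/N\mathbb Z$, and let $\Delta$ be its Laplacian there. The functions on $F$ depending only on the second coordinate form a $\Delta$-invariant space of dimension $N$. Its orthogonal complement consists of the maps $\varphi:\mathbb Z/N\mathbb Z\to\ell^2_0(U_j)$.

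Let $I-Q_i$ be the projection onto the vectors fixed by $u_i$. For such $\varphi$,
$$\langle\Delta\varphi,\varphi\rangle=\sum_i\|Q_i\varphi(i)\|^2+\mathcal D(\varphi),$$
where
$$\mathcal D(\varphi)=\sum_{k<K}2^{-k}D_k,\qquad D_k=\sum_i\|\varphi(i+\chi(w_k))-\varphi(i)\|^2 .$$

*Step 2: a pointwise estimate.* Fix $i$. Let $B_k$ be the set of the $2^k$ subset sums of $w_0,\dots,w_{k-1}$, and let $A_k$ be the average of $\varphi$ over $i+\chi(B_k)$. Since $B_K=[0,r)\times[0,m)$, property (a) shows that $\chi$ is injective on each $B_k$ and that $A_K$ is the mean of $\varphi$.

By Cauchy–Schwarz, $\|A_{k+1}-A_k\|^2\le2^{-k}D_k/4$. Hence $\|\varphi(i)-A_K\|^2\le K\mathcal D(\varphi)/4$. As $i$ is arbitrary, any two values of $\varphi$ are at squared distance at most $K\mathcal D(\varphi)$. Thus
$$\|\varphi\|^2\le2N\big(\|\varphi(i)\|^2+K\mathcal D(\varphi)\big)\qquad\text{for every }i.\tag{4.2}$$

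*Step 3: the spectral gap.* The $Q_i$ with $i\in\{0,2,\dots,N-2\}$ commute. Therefore the projections
$$\Pi_i=Q_i\prod_{k<i,\ k\text{ even}}(I-Q_k)$$
are mutually orthogonal and sum to $I-P_0$. Apply (4.2) to $\Pi_i\varphi$ at the point $i$, and sum over even $i$. This gives
$$\|(I-P_0)\varphi\|^2\le2N\Big(\sum_i\|Q_i\varphi(i)\|^2+K\mathcal D(\varphi)\Big)\le2NK\langle\Delta\varphi,\varphi\rangle .$$
The same holds for $P_1$. By (U4), $\|\varphi\|^2\le3200NK\langle\Delta\varphi,\varphi\rangle$.

Passing to a quotient can only increase the return probability. Hence
$$p(t\nu)\le\frac{\operatorname{tr}e^{-t\Delta}}{|F|}\le\frac1{|U_j|}+e^{-t/(3200NK)}.$$
Take $t=3200NKr^d$ and use (U2). The measure $t\nu$ has $\alpha$-moment at most $Cr^{d+\alpha}\log^2r$, which proves the proposition. ∎

### 4.3. Lower bounds on $\Phi_{G,\rho_\alpha}$

**Proposition 4.4.** *Let $\alpha\in[1,2]$ and $d=\delta(\alpha)$. For large integers $\ell$, we have $E_\alpha(\ell^{d+\alpha})\le\ell^d(\log\ell)^C$.*

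*Proof.* Put $\Lambda=[-\ell,\ell]^2$ and $T=\ell^\alpha\log^5\ell$. We may assume that $T\ge(16\ell)^\alpha$. Call $j=(r,m)\in\mathcal J$

- *large* if $r\ge16\ell$;
- *small* if $r<16\ell$ and $N\le T$;
- *intermediate* if $r<16\ell$ and $N>T$.

At most $C\log^2\ell$ pairs are not large. An intermediate pair has $\beta>\alpha$. If one exists, then $\alpha<\beta_0$, and so $d\ge2\alpha$ by (4.1).

*Step 1: cutting the intermediate cycles.* Let $j$ be intermediate and set
$$s=\lceil N/T\rceil\le\min\{m,2N/T\},\qquad J=\Big\lceil\frac N{100s^2\log N}\Big\rceil,\qquad S=\chi([0,s)^2).$$
By (c), the $s^2$ points of $S$ are at mutual distance at least $J$. So the set $S-\{0,\dots,J-1\}$ has density at least $1/(100\log N)$.

Take $M=\lceil200\log^2N\rceil$ independent uniform translates of this set. They fail to cover $\mathbb Z/N\mathbb Z$ with probability at most $N\cdot N^{-2}<1$. We can therefore choose $c_1,\dots,c_M$ so that $\bigcup_i(c_i+S)$ meets every run of $J$ consecutive residues. Let $Z_j$ be the preimage of this union under $\chi$.

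The set $Z_j$ is the union of the squares $z+[0,s)^2$ with $\chi(z)\in\{c_1,\dots,c_M\}$. By (a), and since $s\le m\le r<16\ell$, at most $CM\ell^2/N$ of these squares meet $\Lambda$. Their total perimeter is at most $CM\ell^2/T$, and their total area is at most $CM\ell^3/T$.

Let $Z$ be the union of the $Z_j$ over the intermediate pairs, and let $W=\Lambda\setminus Z$. Let $B$ be the number of lattice edges joining $W$ to $\Lambda\cap Z$. Summing over $j$, we get
$$B\le\frac{C\ell^2\log^4\ell}{T}\le C\ell^{2-\alpha},\qquad|\Lambda\cap Z|\le\frac{C\ell^3\log^4\ell}T=o(\ell^2).\tag{4.3}$$

*Step 2: the order of $H=\langle a_z:z\in W\rangle$.* We bound the images of $H$ in the factors.

- For a large pair, (b) and (U1) show that the $u_{\chi(z)}$, $z\in\Lambda$, commute. So the image of $H$ in the product of *all* large factors is abelian of exponent $17$. The logarithm of its order is at most $C\ell^2\le C\ell^d$.
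- For a small pair with $\beta\le\alpha$, we have $L\le(16\ell)^d$, because $\delta$ is nondecreasing.
- For a small pair with $\beta>\alpha$, we have $L\le T^{d/\alpha}$, because $\delta(\beta)/\beta\le d/\alpha$.
- For an intermediate pair, $\chi(W)$ contains no $J$ consecutive residues. By (U3), the logarithm of the order of the image is at most $3N(J-1)\le N^2/s^2\le T^2\le T^{d/\alpha}$.

Using (U2) for the small pairs, we conclude that
$$\log|H|\le CT^{d/\alpha}\log^2\ell\le\ell^d(\log\ell)^C.\tag{4.4}$$

*Step 3: the test function.* Let $A=H\times W\subset G$, and define
$$f(u,z)=\mathbf 1_A(u,z)\,(1-\|z\|/\ell).$$
By (4.3), $\|f\|_2^2\ge c|H|\ell^2$.

Fix $g$ with $1\le|g|=k\le\ell$, and a word of length $k$ representing it. Read this word starting from $x=(u,z)\in A$. If the path stays in $A$, then $|f(xg)-f(x)|\le k/\ell$.

Right multiplication by $a_0^{\pm1}$ preserves $A$, so the path can leave $A$ only by a step in $\mathbb Z^2$. If this first exit leaves $\Lambda$, then both endpoints project to within distance $k$ of the complement of $\Lambda$. In that case $f(x)$ and $f(xg)$ both lie in $[0,k/\ell]$.

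Otherwise, the exit crosses one of the $B$ edges. The edge and the position of the step in the word determine $z$, so this happens for at most $kB$ values of $z$. Hence
$$\sum_{x\in A}|f(xg)-f(x)|^2\le|H|\big(|\Lambda|k^2/\ell^2+kB\big).$$
The same estimate for $g^{-1}$ controls the terms with $xg\in A$, and all other terms vanish. Therefore
$$\frac{\|f(\cdot\,g)-f\|_2^2}{\|f\|_2^2}\le C\Big(\frac{k^2}{\ell^2}+\frac k{\ell^\alpha}\Big)\le C\frac{|g|^\alpha}{\ell^\alpha}.$$
The last bound is trivially true for $|g|>\ell$. By (2.3), $E_\alpha(t)\le\log|A|+Ct\ell^{-\alpha}$. Take $t=\ell^{d+\alpha}$ and use (4.4). ∎

*Proof of Theorem 1.3.* By Lemma 2.1 it suffices to prove, with $d=\delta(\alpha)$, that
$$E_\alpha(r^{d+\alpha})=r^d(\log r)^{O(1)}.$$
For $\alpha\in[1,\beta_0]$, this follows from Propositions 4.3 and 4.4 together with (2.2). For $\alpha<1$, it follows from the case $\alpha=1$ by (2.6) and (2.7) with $s=r^d$.

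For $\alpha>\beta_0$ we have $d=\delta(\beta_0)$, and Proposition 4.4 gives the upper bound. Put $s=r^d(\log r)^{-b}$. If the constant $b$ is large, the estimate at $\beta_0$ gives, for large $r$,
$$E_{\beta_0}(sr^{\beta_0})\ge r^d(\log r)^{-bd/(d+\beta_0)-C}\ge2s .$$
By (2.6), $E_\alpha(r^{d+\alpha})\ge E_\alpha(sr^\alpha)\ge s$. ∎

## Appendix: The lamp groups and their spectral gap

We prove Lemma 4.1. The groups below are finite quotients of the Kac–Moody–Steinberg group of a cycle [6]. Their spectral gap comes from the method of angles between fixed subspaces, for which see [6, 7].

### A.1. Definition and order

Put $h=\lceil L/N\rceil\ge N$. Let $\mathcal A$ be the unital $\mathbb F_{17}$-algebra generated by $x_i$, $i\in\mathbb Z/N\mathbb Z$, subject to two kinds of relations: $x_ix_k=0$ unless $k=i+1$, and all monomials of degree greater than $h$ vanish. It has a basis consisting of $1$ and the monomials
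$$x_{i,l}=x_ix_{i+1}\cdots x_{i+l-1},\qquad1\le l\le h.$$
Let $U$ be the group generated by the units $u_i=1+x_i$, which have order $17$.

Property (U1) is immediate. Under the hypothesis of (U3), the subgroup lies in $1+\operatorname{span}\{x_{i,l}:l<J\}$. This proves (U3), since $\log17<3$. In the same way, $\log|U|\le3Nh\le6L$.

We claim that if $l\le h$ and $N\nmid l$, then for every $i$ the group $U$ contains an element $1+x_{i,l}+(\text{higher terms})$. This is clear for $l=1$. For $l\ge2$, write $l=a+b$ with $a\in\{1,2\}$, $b\ge1$ and $N\nmid b$. By induction there are such elements for $x_{i,a}$ and $x_{i+a,b}$. Their commutator has leading term
$$x_{i,a}x_{i+a,b}-x_{i+a,b}x_{i,a}=x_{i,l},$$
which proves the claim.

Filter $U$ by degree. By the claim, at least $h/2$ successive quotients have order $17^N$. So $\log|U|\ge L$, and (U2) holds.

### A.2. Proof of (U4)

On $\ell_0^2(U)$, let $I-Q_i$ be the projection onto the $u_i$-fixed vectors. Put $\epsilon=17^{-1/2}<1/4$. We first check that
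$$Q_iQ_{i+1}+Q_{i+1}Q_i\ge-\epsilon(Q_i+Q_{i+1}).\tag{A.1}$$

The elements $u_i,u_{i+1}$ generate the Heisenberg group over $\mathbb F_{17}$, so it suffices to check (A.1) in each irreducible representation of that group. In dimension one, the left side is nonnegative.

In every other irreducible representation, one generator shifts $\ell^2(\mathbb F_{17})$ and the other multiplies by a nontrivial character. Their fixed spaces are two lines whose angle has cosine $\epsilon$. Thus $Q_i+Q_{i+1}$ has eigenvalues $1\pm\epsilon$ and $2$. It follows that $(Q_i+Q_{i+1})^2\ge(1-\epsilon)(Q_i+Q_{i+1})$, which is (A.1).

Let $Q=\sum_iQ_i$. Nonadjacent projections commute, so their products are nonnegative. By (A.1), $Q^2\ge(1-2\epsilon)Q$. Since $\ell^2_0(U)$ has no nonzero invariant vector, $Q\ge\frac12I$.

We now use the detectability lemma of [1], in the form proved in [2, Section III]:

> Let $Q_1,\dots,Q_N$ be orthogonal projections on a finite-dimensional Hilbert space, each commuting with all but at most $g$ of the others. If $\sum Q_i\ge\lambda I$, then the product of the $I-Q_i$, in any order, has squared norm at most $(1+\lambda/g^2)^{-1}$.

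With $g=2$ and $\lambda=1/2$, this gives $\|P_1P_0\|\le\sqrt{8/9}<19/20$. Since
$$\|\xi\|\le\|P_1P_0\xi\|+\|\xi-P_0\xi\|+\|\xi-P_1\xi\|,$$
we obtain $\|\xi\|\le20(\|\xi-P_0\xi\|+\|\xi-P_1\xi\|)$. This implies (U4). ∎
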